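# Geometric $k$-Planarity Parameterized by Treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is *geometric $k$-planar* if it can be drawn with straight-line edges, none of which has more than $k$ crossings. Firbas recently showed that the case $k=1$ is fixed-parameter tractable in the treedepth $d$, with a fourfold exponential dependence on $d$, and asked whether tractability extends uniformly to all $k$. We strengthen this theorem in both respects. First, we recognize geometric $k$-planar graphs in time $f(d,k)\cdot n$ for a computable function $f$. The main tool is a decision procedure for arbitrarily large, recursively repeated semialgebraic configurations. Second, for $k=1$ we obtain the running time $2^{O(4^d)}\cdot n$, which also improves the best known bound for topological 1-planarity. Under the Exponential Time Hypothesis, two exponentials are necessary.

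**Keywords:** geometric $k$-planarity · treedepth · parameterized complexity

## 1 Introduction

A graph is *$k$-planar* if it can be drawn with at most $k$ crossings per edge, and *geometric $k$-planar* if this can be done with straight-line edges. Already for $k=1$, both properties are NP-hard to recognize on graphs of bounded pathwidth [3, 10], which makes treedepth the natural next parameter. Bannister, Cabello, and Eppstein [3] decide 1-Planarity on $n$-vertex graphs of treedepth $d$ in time $2^{2^{2d^2+O(d)}}\cdot n$. Gima, Kobayashi, and Okada [11] lift this to $k$-Planarity parameterized by $d+k$.

Less is known in the geometric setting. For $k=1$, Thomassen [18] characterized the drawings that can be straightened. Building on this, Firbas [10, Theorem 1] decides Geometric 1-Planarity in time
$$2^{2^{2^{2^{O(d)}}}}\cdot n^{O(1)}.$$
For $k\ge2$ no such characterization is known, and for some fixed $k$ the problem is $\exists\mathbb R$-complete [17]. Well-quasi-ordering gives finitely many forbidden subgraphs for each pair $(d,k)$, but no way to find them. Whether a uniform fixed-parameter algorithm exists is left open in [10].

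Treedepth has also resisted attempts on geometric thickness and right-angle crossing drawings; see [6]. A recent meta-theorem of Depian et al. [7] gives uniform treedepth algorithms for properties definable in strict NP. An $\exists\mathbb R$-complete property has no such definition unless $\mathrm{NP}=\exists\mathbb R$.

Finally, our work relates to semialgebraic Ramsey theory. Bukh and Matoušek [5] showed that Erdős–Szekeres-type statements about sequences of real numbers are decidable. In higher dimensions they treated conjunctions of equations and a multipartite variant. We need arbitrary dimension and inequalities, but only binary relations.

### 1.1 Contributions

Our first result answers the question of [10].

**Theorem 1.** *There are a computable function $f$ and a single algorithm that decides Geometric $k$-Planarity on $n$-vertex graphs of treedepth $d$ in time $f(d,k)\cdot n$.*

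We give no explicit bound on $f$. The algorithm deletes repeated subtrees of an elimination tree. To know how many repetitions to keep, it must decide whether a graph stays drawable when certain nested parts are repeated arbitrarily often. Computing obstructions from such tests is an idea of Valk and Jantzen [19]. We express the test as a system of semialgebraic constraints on a tree and solve it in two phases.

(i) We replace the constraints between repeated parts by the requirement that certain intervals appear in order. As in [5], we use rapidly growing sequences, on which one term dominates every sum. We take these from a theorem of Pór [14].

(ii) We pass to orders of magnitude twice. The first pass makes the constraints linear, and the second turns them into comparisons, for which a finite fixed-point computation suffices.

The method also applies to the other two problems mentioned above.

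**Corollary 1.** *Computing the geometric thickness, and deciding whether there is a straight-line drawing in which all crossings have right angles, are fixed-parameter tractable in the treedepth.*

For $k=1$, we remove two exponentials from the bound of [10].

**Theorem 2.** *Given $d$ and an $n$-vertex graph of treedepth at most $d$, Geometric 1-Planarity can be decided in time $2^{O(4^d)}\cdot n$. Given instead a bound $L$ on the number of vertices of any path, it can be decided in time $2^{O(L^2\log L)}\cdot n$.*

Like [3, 10], we prune parts attached at one or two vertices, but our thresholds do not depend on the sizes of those parts. We then replace brute force by dynamic programming over short closed curves, and certify straightness by purely local conditions. This also improves the topological results of [3, 11].

**Corollary 2.** *On graphs of treedepth at most $d$, $k$-Planarity can be decided in time $2^{O(k^24^d)}\cdot n$.*

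The known hardness results imply that Theorem 2 is optimal up to a constant factor in the top exponent.

**Theorem 3.** *Under the Exponential Time Hypothesis, there is $\varepsilon>0$ such that neither Geometric 1-Planarity nor 1-Planarity can be decided in time $2^{2^{\varepsilon d}}\cdot n^{O(1)}$.*

## 2 Preliminaries

Input graphs are finite and simple. Since components can be drawn apart, we assume they are connected.

**Treedepth.** An *elimination tree* of $G$ is a rooted tree on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. Its *height* is the largest number of vertices on a root–leaf path, and the *treedepth* is the least possible height. A vertex counts as its own ancestor and descendant.

We use the following standard facts [13]. Depth-first search (DFS) trees are elimination trees. In some optimal elimination tree, every subtree induces a connected subgraph. A graph of treedepth $d$ has at most $dn$ edges and no path on $2^d$ vertices.

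**Drawings.** Edges are polygonal arcs, and in a 1-planar drawing crossing edges have no common endpoint. The *regions* of a drawing are the components of its complement, and the unbounded one is *outer*. A vertex *lies on* a region if it is on its boundary.

Let $\alpha,\beta$ be simple arcs from $a$ to $b$ with no other common point. Their *lens* is the closed bounded set they enclose. Write $\alpha\prec\beta$ if the lens lies to the right of $\alpha$. By Green's formula, this means $\int_\alpha x\,dy<\int_\beta x\,dy$. Hence $\prec$ linearly orders any family of internally disjoint arcs, and the middle one of three arcs splits the lens of the other two.

In a 1-planar drawing, an *$(a,b)$-route* is either the edge $ab$, or the arc from $a$ via $c$ to $b$ along two edges $aa'$, $bb'$ that cross at $c$. In the second case, $ca'$ and $cb'$ are its *tails*. Distinct $(a,b)$-routes are internally disjoint. Two of them form a *bad pair* if all their tails lie in their lens. Bad pairs are Thomassen's $B$- and $W$-configurations.

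**Thomassen's theorem** [18, 12]. *A 1-planar drawing of a connected graph can be straightened, preserving its crossings, its regions and its outer region, if and only if it has no bad pair.*

**Definable sets.** A set is *semialgebraic* if it is defined by a Boolean combination of polynomial inequalities with rational coefficients. It is *semilinear* if the polynomials are affine. It is *order-definable* if the inequalities only compare variables with each other and with $-1,0,1$.

All three classes admit effective quantifier elimination, and all real closed fields satisfy the same first-order sentences [4]. A nonempty semilinear set has a rational point. In a given number of variables there are only finitely many order-definable sets.

## 3 Fixed-Parameter Tractability for All $k$

Section 3.1 reduces Theorem 1 to a decision problem about systems of constraints. Sections 3.2 and 3.3 solve that problem.

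### 3.1 From Graphs to Systems

A *shape* is a finite rooted tree $\mathcal T$, whose nodes we call *types*. The tree $\mathcal T^M$ has one *copy* of the root type. Each copy of a type $\pi$ has, for every child $\tau$ of $\pi$, an ordered list of $M$ children that are copies of $\tau$. Members of one list are *siblings*. The *position* of a pair $(u,u')$ of copies consists of the types of $u$, of $u'$, and of their lowest common ancestor.

**Definition 1.** A *system* consists of a shape, a tuple of real variables for each type, and constraints. Each copy $u$ receives values for the variables of its type, and $\bar x_u$ lists the values of all ancestors of $u$. Each type is *free* or *chained*. The root and all ancestors of free types are free.

- For each position of two free types, a semialgebraic set must contain $(\bar x_u,\bar x_{u'})$ for all pairs in that position. This includes $u=u'$.
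- For each chained type $\tau$, a semialgebraic set $X_\tau$ must contain $\bar x_u$ for all copies $u$ of $\tau$.
- A chained type $\tau$ has a list of *intervals*. These are pairs $(l,r)$ of its variables for which $X_\tau$ implies $l\le r$. If $u$ precedes its sibling $u'$, a *rising* interval requires $r(u)<l(u')$, and a *falling* one requires $r(u')<l(u)$.

An *$M$-solution* is a valid assignment on $\mathcal T^M$. The system is *feasible* if it has an $M$-solution for every $M$. It is *positive* if the sets $X_\tau$ imply $l>0$ for all intervals. A positive system is *robust* if, for all $M$ and $q\ge1$, it has an $M$-solution with *gap $q$*, meaning that the sibling inequalities hold with $qr$ in place of $r$.

**Theorem 4.** *It is decidable whether a system in which all types are free is feasible.*

With two types, this already decides whether a semialgebraic graph in any dimension has arbitrarily large cliques.

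Now fix $k$ and $h$. We encode a graph by an elimination tree of height at most $h$, labeling each vertex with the depths of its adjacent ancestors. Call a labeled tree *drawable* if its graph is geometric $k$-planar.

Write $T\le T'$ if $T$ is isomorphic, as a rooted labeled tree, to a subtree of $T'$ containing the root. Drawability is closed downwards under $\le$. By Higman's lemma and induction on $h$, the relation $\le$ is a well-quasi-order (see [8]). So there are finitely many minimal non-drawable trees.

**Rule 1 ($N$-trimming).** Working bottom-up, partition the child subtrees of each vertex into isomorphism classes, and delete all but $N$ members of each larger class.

There are finitely many $N$-trimmed trees, and they can be listed. In such a tree $T$, call a class *full* if it has $N$ members. Let $T[M]$ arise by recursively giving every full class $M$ members instead. Call $N$ *good* if, for every drawable $N$-trimmed $T$, all $T[M]$ are drawable.

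**Lemma 1.** *A good $N$ exists, and for good $N$, Rule 1 does not change drawability.*

*Proof.* Let $N$ bound the sizes of the minimal non-drawable trees. If such a tree $O$ satisfies $O\le T[M]$, it uses at most $N$ members of each class, so $O\le T$ by induction on the height. Thus $N$ is good.

If $T'$ trims to $T$, then only full classes lost members. Again by induction, $T\le T'\le T[M]$ for large $M$. This gives the second claim. ∎

**Lemma 2.** *From an $N$-trimmed tree $T$ one can compute a system, with all types free, that is feasible if and only if all $T[M]$ are drawable.*

*Proof.* Recursively keep one member of each full class and mark its root. Also mark the root of $T$. The marked vertices form a shape $\mathcal T$, and each vertex belongs to its lowest marked ancestor. The vertices of $T[M]$ are thereby partitioned among the copies in $\mathcal T^M$. A copy *owns* its vertices and the edges from them to their ancestors.

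The variables of a type are the coordinates of its vertices, so $\bar x_u$ determines every edge owned by $u$. We require that distinct vertices get distinct points and that no vertex lies inside an edge. We also require that edges with different owners do not cross, and that each edge crosses at most $k$ edges with the same owner. Each requirement involves one or two owners and depends only on their position. After a perturbation that removes triple crossings, an $M$-solution is a geometric $k$-planar drawing of $T[M]$.

Conversely, take such a drawing of $T[M']$ with $M'$ large. Two distinct copies *conflict* if edges they own cross. Each copy conflicts with at most $km$ others, where $m$ bounds the number of edges a copy owns.

In each sibling list, keep a uniformly random set of $M$ members. Name each conflicting pair $(u,u')$ so that $u'$ is not an ancestor of $u$. Given that $u$ survives, $u'$ survives with probability at most $M/M'$. So the expected number of surviving conflicts is at most $|\mathcal T^M|\,km\,M/M'<1$. An outcome without conflicts is an $M$-solution. ∎

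### 3.2 Phase I: Chaining the Siblings

Inequalities between vectors are coordinatewise, and $[\rho,\rho']$ denotes a box. For a tuple $e=(e_0,\dots,e_{D-1})$ of vectors in $\mathbb R^D$ and a positive vector $\rho\in\mathbb R^{D-1}$, put
$$e(\rho)=\sum_{s=0}^{D-1}\rho_1\cdots\rho_s\,e_s .$$
This map is affine in each coordinate of $\rho$. It therefore sends a box into the convex hull of the images of its corners.

**Lemma 3** (Rosenthal, see [5]; Pór [14]). *Fix $D$, $N$ and $q>1$.*

*(a) Every sufficiently long increasing sequence of reals has a subsequence $y_1,\dots,y_N$ for which there is a real $A$ with either $0<q(y_j-A)<y_{j+1}-A$ for all $j$, or $0<q(A-y_{j+1})<A-y_j$ for all $j$.*

*(b) Every sufficiently long sequence of vectors in $\mathbb R^D$ with first coordinate $1$ has a subsequence $\xi_1,\dots,\xi_N$ with the following property. There are a tuple $e$ and positive vectors $\rho^1,\dots,\rho^N$ with $q\rho^j<\rho^{j+1}$ such that each $\xi_j$ is a positive multiple of $e(\rho^j)$.*

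*Proof.* (a) By Ramsey's theorem, we may assume that the middle term of every triple is at least as close to the first as to the third, or that it never is. Then distances from the first term, or from the last, at least double at each step. Let $A$ be that term and thin out the sequence.

(b) By Ramsey's theorem, we may assume that the vectors span a space of some dimension $m$, and that any $m$ of them are independent. For $m\ge2$, Pór's theorem [14, Theorem 1.3] gives a long subsequence and a basis $e_0,\dots,e_{m-1}$ of that space with two properties. All coordinates $t_{j,s}$ of the $\xi_j$ are positive, and, after ordering the basis suitably, each ratio $\rho^j_s=t_{j,s}/t_{j,s-1}$ grows by a factor greater than $q$ from $j$ to $j+1$. For $m=1$ all vectors are equal, and we let $e_0$ be that vector. For $s\ge m$, put $e_s=0$ and $\rho^j_s=(2q)^j$. ∎

In the situation of (b), the *window* $[i,j]$ is the box $[\rho^i,\rho^j]$. A linear function $g$ *cuts* a window if $\operatorname{sgn}g(e(\rho))$ is not constant on it.

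**Lemma 4.** *If $q\ge D^2$, a linear function cuts at most $D^2$ members of any family of pairwise disjoint windows.*

*Proof.* We have $g(e(\rho))=\sum_s g(e_s)\rho_1\cdots\rho_s$. For two nonzero terms $s<s'$, the absolute value of their ratio is a constant times $\rho_{s+1}\cdots\rho_{s'}$. Its ranges on disjoint windows are separated by a factor greater than $D^2$, so at most one of them meets $[1/D,D]$.

Discard that window for each pair $s,s'$. On any remaining window, one fixed term exceeds all others by a factor greater than $D$ and determines the sign, unless all terms vanish. ∎

**Lemma 5.** *From a positive system $\Sigma$ with a free type other than the root, one can compute a positive system $\Sigma'$ with one free type fewer and only rising new intervals. If $\Sigma'$ is feasible, so is $\Sigma$. If $\Sigma$ is robust, so is $\Sigma'$.*

*Proof.* Let $\tau$ be a non-root free type with no free child, and let $\pi$ be its parent. By a *tuple* we mean a possible value $\bar x$ of $\bar x_u$ in $\Sigma$ for a copy $u$ of $\tau$.

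Let $\hat x\in\mathbb R^D$ list all monomials in $\bar x$, starting with $1$, up to the largest degree occurring in the constraints. Every polynomial in a constraint between $u$ and another copy is then linear in $\hat x_u$. If the other copy $u'$ also has type $\tau$, it is bilinear in $\hat x_u$ and $\hat x_{u'}$.

*Construction.* Give $\pi$ new variables $e,\rho^-,\rho^+$. Make $\tau$ chained, with $D-1$ new rising intervals whose ends form vectors $l,r$. With respect to a copy $p$ of $\pi$, a tuple $\bar x$ has *address* $\rho$ if $\hat x$ is a positive multiple of $e(\rho)$. Let $E(p)$ be the set of tuples with an address in $[\rho^-,\rho^+]$. Replace the constraints of positions involving $\tau$ by the following.

1. For each copy $u$ of $\tau$, the old constraint for $(u,u)$ holds, $0<\rho^-\le l\le r\le\rho^+$, and the tuple of $u$ has address $l$. Moreover, this tuple satisfies the old sibling constraint, in both orders, with every tuple having an address in $[r,\rho^+]$.
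2. For each copy $p$ of $\pi$ and each copy $u'$ of a remaining free type, every tuple in $E(p)$ satisfies the old constraints between a $\tau$-child of $p$ and $u'$.
3. For distinct copies $p,p'$ of $\pi$, every pair in $E(p)\times E(p')$ satisfies the old constraints between their $\tau$-children.

By quantifier elimination, these conditions are semialgebraic. Condition 1 defines $X_\tau$, and conditions 2 and 3 depend only on the positions of $(p,u')$ and $(p,p')$.

*Feasibility.* In a solution of $\Sigma'$, the tuples of the $\tau$-children of $p$ lie in $E(p)$. If $u$ precedes its sibling $u'$, then $u'$ has an address in $[r(u),\rho^+]$. So all old constraints hold.

*Robustness.* Fix $M$ and $q\ge\max(2,D^2)$, and let $W$ be large in terms of $M$ and $\Sigma$. Take a solution of $\Sigma$ with gap $q$ and sufficiently long sibling lists. Shorten all lists to length $M$, except those of type $\tau$. For each copy $p$ of $\pi$, apply Lemma 3(b) to the vectors $\hat x_u$ of its $\tau$-children.

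Substituting child $i$ into either argument of the polynomials of the sibling constraint gives a bounded number of linear functions. Color a triple $i<j<j'$ according to whether one of them cuts $[j,j']$. By Lemma 4, no long subsequence has only cut triples. By Ramsey's theorem, we may therefore assume that no triple is cut, and that $W(2M+1)$ children remain.

Split these children into $W$ disjoint windows of $2M+1$ consecutive indices. Choose one uniformly at random, independently for each $p$, and let $[\rho^-,\rho^+]$ be this box. We want to avoid two kinds of events.

- For $p,u'$ as in condition 2, a constraint polynomial with $\bar x_{u'}$ substituted cuts the window of $p$.
- For $p,p'$ as in condition 3, a bilinear constraint polynomial, with the image of a corner of the window of $p'$ substituted into either argument, cuts the window of $p$.

By Lemma 4, each event has probability at most $D^2/W$. The number of events depends only on $M$ and $\Sigma$, so some choice avoids them all.

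Then each polynomial in condition 2 has constant sign on $E(p)$. For a polynomial in condition 3, consider its signs on pairs of corners. This matrix has constant rows and constant columns, so it is constant. By bilinearity, the sign is constant on $E(p)\times E(p')$. The actual children in the chosen windows satisfy the old constraints, so conditions 2 and 3 hold.

If the chosen window is $[i,i+2M]$, keep the children $j=i,i+2,\dots,i+2M-2$ with their subtrees. Give child $j$ the values $l=\rho^j$ and $r=\rho^{j+1}$. The functions of child $j$ do not cut $[j+1,i+2M]$, and child $j+1$ satisfies the sibling constraint with child $j$. Hence condition 1 holds. Since $q\rho^{j+1}<\rho^{j+2}$, we have an $M$-solution with gap $q$. ∎

### 3.3 Phase II: Passing to Orders of Magnitude

In a *chain system*, only the root is free. We write $X_\tau$ for the constraint of the root as well. We call the system semilinear or order-definable if all sets $X_\tau$ are.

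Let $K$ be the real closed field of real Puiseux series in descending rational powers of $t$. The sign of a series is that of its leading coefficient, and $\deg$ denotes its leading exponent. Put $\operatorname{mag}w=(\operatorname{sgn}w,\deg w)\in\mathbb Q^2$ and $\operatorname{mag}0=(0,0)$, and apply this to tuples entrywise. The next lemma is a parametric form of the known fact that tropicalizations of semialgebraic sets are semilinear [1, 2].

**Lemma 6.** *Given a semialgebraic set $X$ in variables $(c,y)$ and a tuple $f$ of polynomials, one can compute a tuple $g$ of polynomials in $c$ and a semilinear set $Y$ such that, for all $c$ over $K$ and all rational $z$,*
$$\exists y\ \big((c,y)\in X\ \wedge\ \operatorname{mag}f(c,y)=z\big)\iff(\operatorname{mag}g(c),z)\in Y .$$
*If $X$ is semilinear and $f$ is affine, then $g$ is affine and $Y$ is order-definable.*

*Proof.* Treat each sign pattern of $f$ separately, adding it to $X$. After dropping zero entries and negating negative ones, we may assume that $f=(f_1,\dots,f_m)$ is positive on $X$. Let $\psi(c,w,w')$ be a quantifier-free formula expressing that some $y$ has $(c,y)\in X$ and $w\le f(c,y)\le w'$.

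Given $c$ and $\gamma\in\mathbb Q^m$, put $w_i=t^{\gamma_i}/C_i$ and $w'_i=C_{m+i}t^{\gamma_i}$. Here $C_1,\dots,C_{2m}$ are reals, each sufficiently large in terms of $c$, $\gamma$ and its predecessors. Every point of $[w,w']$ has degree $\gamma$, and any given positive point of degree $\gamma$ lies in this box once the $C_i$ are large. So $\psi$ holds if and only if some $y$ with $(c,y)\in X$ gives $\deg f(c,y)=\gamma$.

Write a polynomial of $\psi$ as $\sum g_{\mu\nu}(c)\,w^\mu w'^{\,\nu}$. A nonzero term has degree $\deg g_{\mu\nu}(c)+(\mu+\nu)\cdot\gamma$. Its leading coefficient is that of $g_{\mu\nu}(c)$ times a Laurent monomial in the $C_i$, and these monomials are distinct. Among the terms of largest degree, the one with the lexicographically largest monomial therefore determines the sign, where $C_{2m}$ is compared first. Thus $\psi$ becomes a semilinear condition on $\gamma$ and the values $\operatorname{mag}g_{\mu\nu}(c)$.

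In the affine case, $\psi$ can be chosen semilinear. Then $g_{00}$ is affine, the other coefficients are constants, and every term has degree $\deg g_{00}(c)$ or some $\gamma_i$. Only comparisons between these occur. ∎

**Lemma 7.** *From a positive chain system $\Sigma$ one can compute a semilinear chain system $\Sigma^*$, with the same kinds of intervals, that is feasible if and only if $\Sigma$ is robust. If $\Sigma$ is semilinear, then $\Sigma^*$ is order-definable.*

*Proof.* Fix $M$. We claim that $\Sigma$ has $M$-solutions with every gap if and only if it has an $M$-solution over $K$ in which the sibling inequalities hold for the degrees. For one direction, transfer the statement to $K$ and take $q=t$. For the other, such a solution has every rational gap $q$, and we transfer its existence back to $\mathbb R$.

Process the types bottom-up. Let $f_\tau$ list the interval ends of $\tau$ and the tuples $g_\sigma$ of all children $\sigma$ of $\tau$. Apply Lemma 6 to $X_\tau$ and $f_\tau$, with $y$ the variables of $\tau$ and $c$ those of its proper ancestors. This gives $g_\tau$ and $Y_\tau$.

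In $\Sigma^*$, a copy $u$ of $\tau$ has variables $z_u$, standing for $\operatorname{mag}f_\tau(\bar x_u)$. The variables of its parent include entries standing for $\operatorname{mag}g_\tau$; for the root, these entries are constants. We require that they, together with $z_u$, lie in $Y_\tau$. The intervals of $\Sigma^*$ are the entries standing for $(\deg l,\deg r)$.

A solution over $K$ as in the claim yields a solution of $\Sigma^*$. Conversely, Lemma 6 lifts a rational solution of $\Sigma^*$ to such a solution over $K$, one copy at a time from the root downwards. ∎

**Lemma 8.** *From a semilinear chain system $\Sigma$ with only rising intervals, one can compute a positive semilinear chain system that is robust if and only if $\Sigma$ is feasible.*

*Proof.* For each interval $(l,r)$ of a type $\tau$, give the parent type new variables $A$ and $s$. Keep $l\le r$ as ordinary variables, and give $\tau$ a positive rising interval $(l^+,r^+)$ and a positive falling interval $(l^-,r^-)$. Require $(l^+,r^+)=(l-A,r-A)$ if $s>0$, and $(l^-,r^-)=(A-r,A-l)$ otherwise. Every new solution yields an old one.

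Conversely, take an old solution with long sibling lists. In each list, apply Lemma 3(a) to the left ends of each interval in turn, and choose $A$ and $s$ accordingly. Then drop the last sibling and keep every second one of the rest. Since $r(u)$ lies between $l(u)$ and the left end of the discarded successor of $u$, the constrained new interval is positive and has gap $q$. The other new interval is unconstrained and can be given gap $q$ as well. ∎

**Lemma 9.** *Feasibility of order-definable chain systems is decidable.*

*Proof.* Let $Z^M_\tau$ be the set of values $\bar x_u\in X_\tau$ that extend to a valid assignment below a copy $u$ of $\tau$ in $\mathcal T^M$. These sets are order-definable and decrease with $M$, so they stabilize at some set $Z_\tau$. The system is feasible if and only if this set is nonempty for the root.

We compute $Z_\tau$ bottom-up. For a child $\sigma$ of $\tau$, put $U^1=Z_\sigma$. Let $U^{i+1}$ consist of the tuples of $Z_\sigma$ that may precede some tuple of $U^i$ as a sibling, with the same values on proper ancestors. The sibling relation is transitive because $l\le r$. Hence $U^i$ consists of the first members of valid lists of $i$ siblings from $Z_\sigma$.

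The sets $U^i$ are computable, order-definable and decreasing. They are constant from their first repetition on; call this value $U_\sigma$. Then $Z_\tau$ consists of the tuples of $X_\tau$ that extend to a tuple of $U_\sigma$ for every child $\sigma$. ∎

We now have everything needed for the first main result.

*Proof of Theorem 4.* A system $\Sigma$ with only free types has no intervals, so it is robust exactly if it is feasible. Repeating Lemma 5 gives a positive chain system $\Sigma_0$ with rising intervals such that
$$\Sigma\text{ feasible}\Rightarrow\Sigma_0\text{ robust}\Rightarrow\Sigma_0\text{ feasible}\Rightarrow\Sigma\text{ feasible}.$$
Apply Lemma 7, then Lemma 8, then Lemma 7 again. The result is an order-definable chain system that is feasible if and only if $\Sigma_0$ is robust. Lemma 9 decides it. ∎

*Proof of Theorem 1.* Compute a DFS tree and its height $h<2^d$. Drawability of a single tree is a first-order sentence over $\mathbb R$. By Lemma 2 and Theorem 4, we can therefore decide whether a given $N$ is good. By Lemma 1, trying $N=1,2,\dots$ finds a good one, in time depending only on $h$ and $k$.

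Apply Rule 1 and test the trimmed tree. Trimmed subtrees have size bounded by a computable function of $h$ and $N$, so the total time is $f(d,k)\cdot n$. ∎

*Proof of Corollary 1.* Both properties pass to subgraphs, so only Lemma 2 needs changing. Instead of the crossing constraints, require that crossing edges be perpendicular. For thickness at most $\ell$, add a variable with values in $\{1,\dots,\ell\}$ for each owned edge, and require that crossing edges get different values. In both cases the $M$-solutions are exactly the desired drawings of $T[M]$. Geometric thickness is at most the treewidth [9], so only $\ell\le h$ must be tried. ∎

## 4 A Double-Exponential Algorithm for $k=1$

In this section, $G$ has treedepth at most $d$ and no path on more than $L$ vertices. We may assume $2\le d\le L$. Section 4.1 provides the lemmas behind the pruning rule of Section 4.2. Section 4.3 solves the pruned instances and proves Theorem 2.

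### 4.1 Preliminaries for Phase I

Let $S$ consist of one or two vertices, and let $C$ be a component of $G-S$ with neighborhood exactly $S$. The edges with an end in $C$ form an *$S$-piece*. The piece is *outer* if it has a geometric 1-planar drawing with $S$ on the outer region.

The following gluing lemma is due to Firbas [10, Lemmas 4 and 8]. We include a short proof of the case we need.

**Lemma 10.** *Let $G_0$ be a connected graph with a geometric 1-planar drawing, and let $J$ be an outer $S$-piece meeting $G_0$ exactly in $S$. If $S$ lies on one region of the drawing, then $G_0\cup J$ has a geometric 1-planar drawing with $S$ on one region.*

*Proof.* Deform the drawing of $J$ and insert it into that region. If $S=\{a,b\}$, do so in a thin neighborhood of an arc $\gamma$ from $a$ to $b$. By Thomassen's theorem, it suffices to avoid bad pairs. A new bad pair has one route in $G_0$ and one in $J$, so $S=\{a,b\}$ and both are $(a,b)$-routes.

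The tails of a route leave it on the same side; call the route *left* or *right* accordingly. A pair $\alpha\prec\beta$ is bad exactly if $\alpha$ is not left and $\beta$ is not right. So in $G_0$ the left routes come first, then possibly the edge $ab$, and then the right routes.

Suppose $J$ had a left and a right route. They do not form a bad pair, so their tails lie outside their lens. The graph $J-S$ is connected, and its edges cannot cross these routes. Hence an arc in $J$ outside the lens joins the two crossing points. Together with the routes, it encloses $a$ or $b$, a contradiction.

So all routes of $J$ are of one kind, which we can choose by mirroring. If all routes of $G_0$ before $\gamma$ are left, choose left. Otherwise all routes after $\gamma$ are right, and we choose right. No bad pair arises. ∎

**Lemma 11.** *If $G$ is geometric 1-planar, then at most $2L$ of its $S$-pieces are not outer.*

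*Proof.* Fix a drawing and $a\in S$. Consider the $S$-pieces whose own subdrawing does not have $a$ on its outer region. If there are any, the convex hull of their union has at least three corners, so it has a corner $p\notin S$.

This corner is a vertex of one such piece $J$, and it lies in the outer region of all the others. A path in $J$ from $a$ to $p$ that avoids the rest of $S$ must thus cross all the others. It has fewer than $L$ edges, so there are at most $L$ such pieces. Now sum over $a\in S$. ∎

**Lemma 12.** *Let $J^*$ be an outer $S$-piece, and suppose there are at least $12L$ other $S$-pieces. Then $G$ is geometric 1-planar if and only if $G'=G-(V(J^*)\setminus S)$ is.*

*Proof.* Take a geometric 1-planar drawing of $G'$. For $|S|=1$, apply Lemma 10. So let $S=\{a,b\}$.

In each of $12L$ pieces choose an $a$–$b$ path, and within its drawing choose a simple arc from $a$ to $b$. Sort these arcs as $\alpha_1,\dots,\alpha_{12L}$ by $\int x\,dy$. Ignoring $a$ and $b$, each arc meets at most $L-1$ others, and the edge $ab$, if present, meets at most one.

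Choose $j\in\{6L,6L+1\}$ such that $\alpha_j$ is not crossed by $ab$. Then choose $i\le L$ and $i'>10L$ such that $\alpha_i,\alpha_j,\alpha_{i'}$ do not meet. At least $(4L-1)-2(L-1)=2L+1$ arcs with index between $i$ and $j$ avoid both $\alpha_i$ and $\alpha_j$. Each of them separates these two arcs within their lens. The same holds for $j$ and $i'$.

Let $J$ be an $\{a\}$-, $\{b\}$- or $\{a,b\}$-piece whose drawing contains an interior point of $\alpha_j$. Any two points of this drawing outside $S$ are joined by a curve that avoids $S$ and follows at most $L+1$ edges of $J$. Such a curve meets at most $L+2<2L+1$ of the arcs. So $J$ cannot leave the lens of $\alpha_i$ and $\alpha_{i'}$. Since $a$ and $b$ are on the boundary of that lens, $J$ is outer.

Remove all these pieces $J$, of which there are at most $L$. The remaining graph is connected, and $\alpha_j$ shows that $a$ and $b$ lie on one region of its drawing. By Lemma 10, we can insert $J^*$ and the removed $\{a,b\}$-pieces, and afterwards the removed $\{a\}$- and $\{b\}$-pieces. The converse is trivial. ∎

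### 4.2 Phase I: Bounding the Number of Components

Fix a DFS tree of $G$. For a non-root vertex $v$, let $\operatorname{desc}(v)$ be its set of descendants and $A_v$ the neighborhood of that set. Let $G_v$ consist of the edges with an end in $\operatorname{desc}(v)$.

The set $A_v$ consists of proper ancestors of $v$, the lowest of which is its parent. If $|A_v|\le2$, then $G_v$ is an $A_v$-piece. Such vertices with the same set $A_v$ form a *group*, and all members of a group have the same parent.

**Rule 2.** Process the vertices bottom-up. At each vertex, test for every child $v$ with $|A_v|\le2$ whether $G_v$ is outer. Reject if some group has more than $2L$ members that are not outer. Otherwise, in each group, delete the sets $\operatorname{desc}(v)$ of outer members until at most $12L$ members remain.

The rule is safe by Lemmas 11 and 12, and it does not change $A_w$ for any remaining vertex $w$. Call a graph $F$ *reduced* if it is a piece $G_v$ at the time it is tested, or the graph $G$ after the root has been processed.

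**Lemma 13.** *Let $F$ be reduced and geometric 1-planar. For every $X\subseteq V(F)$, the graph $F-X$ has at most $90L(|X|+2)$ components. Moreover, $F$ has at most $(90L(d+2))^d=L^{O(d)}$ vertices.*

*Proof.* If $F=G_v$, add $A_v$ to $X$, which loses at most two components. We may assume that $X$ meets the subtree at $v$, or the whole tree if $F=G$, since otherwise there is only one component.

A component containing an ancestor of a vertex of $X$ also contains the parent of a vertex of $X$, so there are at most $|X|$ such components. Every other component is a set $\operatorname{desc}(w)$ with $A_w\subseteq X$, where the parent of $w$ has been processed.

For each such $w$, choose $\min(3,|A_w|)$ vertices of $A_w$. Take a tree in $G_w$ with at most $2L$ edges that has these vertices as leaves and all its other vertices in $\operatorname{desc}(w)$. Fix a drawing of $F$. Two components *conflict* if their trees cross or they belong to the same group. Each conflicts with fewer than $14L$ others, so at least a $1/(14L)$ fraction of them is free of conflicts.

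For this subfamily, planarize the union of the trees and contract what each tree has outside $X$ to a point. The result is a planar bipartite graph. The numbers of contracted points of degree one, two and three are at most $|X|$, $3|X|$ and $2|X|$. The first two bounds use that the neighborhoods are distinct, and the last two use Euler's formula. So there are at most $84L|X|$ sets $\operatorname{desc}(w)$, and the first claim follows.

For the second claim, take an elimination tree of $F$ of height at most $d$ with connected subtrees. The children of a vertex give distinct components once its at most $d$ ancestors are deleted. Hence each vertex has at most $90L(d+2)$ children. ∎

### 4.3 Phase II: Dynamic Programming over Patches

Let $F$ be reduced and let $R$ be a set of at most two of its vertices. We must decide whether $F$ has a geometric 1-planar drawing with $R$ on the outer region.

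Orient the edges of $F$ arbitrarily. Obtain $H$ by subdividing each edge with a *midpoint*, adding vertices $z_1,z_2,z_3$, and joining $z_1$ to $R$. Put $Q=3|V(H)|$, and call the elements of $\mathbb Z_{2Q}$ *directions*. A *node* is a single vertex of $H$, or a pair of midpoints of two edges with no common endpoint. Each midpoint in a node carries a direction.

**Definition 2.** A *patch* is a loopless plane multigraph whose vertices are pairwise disjoint nodes. Its outer face is bounded by a cycle, and its other faces are triangles. Each orientation of each edge has a direction, and opposite orientations differ by $Q$.

The *angle* at a corner is the counterclockwise difference of the directions of its two outgoing edges, taken in $\{0,\dots,2Q-1\}$. An edge of $H$ is *realized* if an edge of the patch joins the nodes containing its ends. For half of an edge of $F$, this patch edge, oriented accordingly, must also have the direction carried by the midpoint. We require that

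1. every angle of every bounded face is in $\{1,\dots,Q-1\}$, and
2. every edge of $H$ with an end in an interior node is realized.

The patch is *complete* if its boundary is $z_1z_2z_3$ and all other vertices of $H$ lie in interior nodes.

**Lemma 14.** *The desired drawing exists if and only if there is a complete patch. In that case, there is one without parallel edges in which every node is within distance $2L+2$ of $z_1$.*

*Proof.* $(\Rightarrow)$ Surround the drawing by a triangle $z_1z_2z_3$, and join $z_1$ to $R$ by uncrossed arcs. This creates no bad pair, so we can straighten the result. Put each midpoint at the crossing of its edge if there is one, and triangulate the resulting plane straight-line graph.

Its edges have slope angles $\theta_0<\theta_1<\cdots$ in $[0,\pi)$, at most $Q$ in number. Give direction $i$ to the angle $\theta_i$, and direction $i+Q$ to $\theta_i+\pi$. Every corner of a triangle is strictly between $0$ and $\pi$, so this is a complete patch. Nodes other than the $z_i$ are pairwise within distance $2L$, and one of them is adjacent to some $z_i$.

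$(\Leftarrow)$ The edges realizing $H$ give a drawing of $F$ in which edges meet only at endpoints and at pairs of midpoints. Pull apart any two edges that merely touch. The drawing is 1-planar, and the edges at $z_1$ show that $R$ lies on its outer region. It remains to exclude bad pairs, which we do by a Gauss–Bonnet count.

Walking counterclockwise around a triangle, the direction changes by $Q-\theta$ at a corner of angle $\theta$. So the three angles sum to $Q$ modulo $2Q$, and by condition 1 they sum to exactly $Q$. The angles around an interior node sum to a positive multiple of $2Q$. A 4-cycle enclosing $i$ nodes encloses $2i+2$ triangles. Its four inner angles therefore sum to at most $(2i+2)Q-2iQ=2Q$.

A bad pair gives a 4-cycle $a,c,b,c'$, where $c$ and $c'$ contain midpoints. At each of $c$ and $c'$, the closed inner sector contains both halves of one edge of $F$. Their outgoing directions differ by $Q$, so both inner angles are at least $Q$. The angles at $a$ and $b$ are positive, so the sum exceeds $2Q$, a contradiction. ∎

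**Lemma 15.** *The existence of the desired drawing can be decided in time $2^{O(L^2)}\cdot|V(F)|^{O(L)}$.*

*Proof.* The *signature* of a patch consists of its oriented boundary cycle with nodes and directions, the set $I$ of vertices of $H$ in interior nodes, and the set of realized edges.

Suppose the boundaries of two patches contain the same path, with at least one edge, with equal directions and traversed in opposite senses. Suppose also that their other nodes are disjoint. Then we can *glue* them along this path. The two signatures and the path determine whether gluing is possible, whether the result satisfies condition 2, and what its signature is.

Start with the signatures of all single triangles and close this table under gluing. Discard signatures that are not *small*, as defined below. Accept if the signature of a complete patch appears. By Lemma 14, acceptance is correct.

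*Table size.* Let $X$ be the set of vertices of $H$ in boundary nodes. If the boundary has at most $4L+6$ nodes, then $|X|=O(L)$. Suppose also that $F$ is geometric 1-planar. Then $H-X$ has at most $\kappa L^2$ components, for an absolute constant $\kappa$. Indeed, deleting $X\cap V(F)$ leaves the components counted in Lemma 13, at most $|X|^2$ isolated midpoints, and at most three more. Each deleted midpoint adds at most one component.

Call a signature *small* if its boundary has at most $4L+6$ nodes and $H-X$ has at most $\kappa L^2$ components. There are $|V(F)|^{O(L)}$ such boundaries. By condition 2, $I$ is a union of components of $H-X$, which leaves $2^{O(L^2)}$ choices. The realized edges are those meeting $I$ and some of the $O(L)$ edges of $H[X]$. The closure can be computed in time polynomial in the number of small signatures, which gives the stated bound.

*Completeness.* Take the patch of Lemma 14 and a breadth-first tree $B$ rooted at $z_1$. We use the classical decomposition of a plane graph of small radius by fundamental cycles [15]. For a non-tree edge $xy$, let $\Delta_{xy}$ be the patch bounded by $xy$ and the tree path $B[x,y]$. We show by induction on its number of triangles that its signature enters the table.

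Let $xyw$ be the triangle of $\Delta_{xy}$ at $xy$. The non-tree edges form a spanning tree of the dual. Hence this triangle, $\Delta_{xw}$ and $\Delta_{wy}$ partition $\Delta_{xy}$, where the patch of a tree edge is omitted.

Let $o$ be the common node of the three tree paths between $x$, $y$ and $w$. By symmetry, assume $o\ne y$. Then $y\notin B[x,w]$, so the triangle can be glued to $\Delta_{xw}$ along $xw$. The result can be glued to $\Delta_{wy}$ along the path formed by $B[o,w]$ and $wy$. Tree paths have at most $4L+4$ edges, so all these signatures are small. Finally, $\Delta_{z_2z_3}$ is the whole patch. ∎

*Proof of Theorem 2.* Apply Rule 2, and then test the remaining graph with $R=\emptyset$. There are at most $n$ tests, each on a reduced graph $F$. If $F$ exceeds the size bound of Lemma 13, reject $G$. Otherwise use Lemma 15.

The remaining work takes time $L^{O(1)}n$, so the total is $2^{O(L^2+dL\log L)}\cdot n$. Taking $L=2^d$ gives the first bound, and taking $d=L$ gives the second. ∎

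*Proof of Corollary 2.* Subdividing every edge $k-1$ times reduces $k$-Planarity to 1-Planarity [11]. Replacing every edge by a fixed two-terminal gadget reduces the latter to Geometric 1-Planarity [16, Theorem 2].

Each original edge becomes a chain of $k$ gadgets. Its interior has treedepth $\log_2k+O(1)$, and can be hung below the lower end of the edge in an elimination tree. The new graph thus has treedepth $d+\log_2k+O(1)$ and $O(kdn)$ vertices. Apply Theorem 2. ∎

## 5 Lower Bound

*Proof of Theorem 3.* Both problems are NP-hard on graphs of bounded pathwidth [3, 10], and $n$-vertex graphs of bounded pathwidth have treedepth $O(\log n)$ [13]. So for some constant $c$, a 3-CNF formula with $N$ variables reduces in polynomial time to an instance of treedepth at most $c\log_2N$. For $\varepsilon=1/(2c)$, an algorithm as in the statement would solve 3-SAT in time $2^{\sqrt N}N^{O(1)}$. ∎

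## 6 Conclusion

Geometric $k$-Planarity is uniformly fixed-parameter tractable in treedepth plus $k$. For $k=1$, the optimal dependence on the treedepth is $2^{2^{\Theta(d)}}$ under the Exponential Time Hypothesis, in both the geometric and the topological setting.

For $k\ge2$, our algorithm finds its trimming threshold by search. Can this threshold be bounded by an elementary function of $d$ and $k$? For $k=1$, can $4^d$ be replaced by $2^{d+o(d)}$? Finally, Theorem 4 concerns binary constraints. Does it extend to higher arity, as the program of Bukh and Matoušek [5] would require?
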